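\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{Online Scheduling on Identical Machines\\ with Competitive Ratio Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wait}{\textsc{Wait}}
\newcommand{\start}{\textsc{Start}}

\begin{document}
\maketitle

\begin{abstract}
We show that competitive ratio $2$ can be achieved, deterministically and on
any number $m$ of identical machines, for non-preemptive online scheduling to
minimize the total weighted completion time. The best earlier bound valid for
all $m$ was $2.11$, and no smaller constant than $2$ can be valid for all $m$.
For $m\ge2$ we obtain the ratio $\min\{1.99,\ 7/4+5/(4m)\}$. This also improves
the best known ratio for a large number of machines, from $1.791$ to $1.75$.
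The algorithm is a known waiting rule, and we find its exact competitive ratio.
The analysis parallels an idea of Chakraborty and Devanur from online auctions:
many waiting phases can be paid for with a single random threshold. In our
setting the outcomes of that threshold are the machines.
\end{abstract}

\section{Introduction}

We lower the competitive ratio for online scheduling of weighted jobs on
identical machines from $2.11$ to $2$. On one machine, $2$ has long been known to
be optimal. It was open whether the same ratio can be reached on every number
of machines. We show that it can, and that two or more machines always allow a
ratio strictly below $2$.

\begin{definition}{\bf Online Weighted Completion Time Problem.}
There are $m$ identical machines and finitely many jobs. Job $j$ has a release
date $r_j\ge0$, a processing time $p_j>0$ and a weight $w_j\ge0$. The algorithm
learns of job $j$, together with $p_j$ and $w_j$, at time $r_j$. It must choose a
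start time $S_j\ge r_j$ and a machine, which then runs only this job until its
completion time $C_j=S_j+p_j$. The objective is to minimize $\sum_j w_jC_j$.
\end{definition}

\begin{definition}{\bf Competitive Ratio.}
Let $ALG$ be the cost of the algorithm and $OPT$ the least cost of a schedule
that knows all jobs in advance. The algorithm is $\rho$-competitive if
$ALG\le\rho\cdot OPT$ on every instance. Its {\em competitive ratio} is the least
such $\rho$.
\end{definition}

Our algorithm has one parameter $\gamma$. Put
\[
\gamma_1=1,\qquad
\gamma_m=\min\Big\{0.99,\ \frac34+\frac5{4m}\Big\}\quad\text{for }m\ge2 .
\]

\begin{theorem}\label{thm:main}
For every $m\ge1$ and every $\gamma\in[\gamma_m,1]$, the deterministic algorithm
of Section~\ref{sec:alg} has competitive ratio exactly $1+\gamma$. The upper bound
holds even if the offline schedule may preempt and migrate jobs.
\end{theorem}

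\begin{corollary}\label{cor:main}
The best deterministic competitive ratio that holds for all numbers of machines
is exactly $2$. For $m\ge2$ machines the best ratio is at most
$\min\{1.99,\ 7/4+5/(4m)\}$.
\end{corollary}

The difficulty of the problem is that starting a job cannot be undone. If the
algorithm fills the machines with long jobs, a short job of enormous weight may
arrive a moment later. If it leaves machines idle, nothing may arrive, and the
jobs it already has are delayed for no gain.

Chakraborty and Devanur \cite{CD} meet a similar dilemma when selling an
unknown supply of items. Their algorithm moves forward along a revenue curve,
and at each peak it has to choose between staying and moving on. They do not
pay for a new delay at every peak. Instead they compare the {\em total} waiting
so far with one threshold $T$, which is uniform between $0$ and the longest gap
$D$ between peaks seen so far. However many peaks there are, all the waiting
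together costs one draw of $T$.

Our analysis parallels this idea, with processing times in place of gaps, and with the $m$
machines in place of $m$ equally likely values of $T$. The algorithm starts the
best available job when doing so keeps the average remaining work per machine
below $\gamma$ times the current time. To see the connection, take $\gamma=1$ and
release $m$ jobs of length $D$ at time $0$. The $i$-th of them starts by time
$iD/m$. So the wait of a random machine is dominated by the uniform distribution
on $\{D/m,2D/m,\dots,D\}$. On the other hand, an urgent job released at time $t$
finds average remaining work at most $t$, so some machine is free by time $2t$.

In general the jobs have different lengths, the job being waited for can be
displaced by new arrivals, and a machine can return to waiting many times. Our
central observation, Lemma~\ref{lem:threshold}, is that one threshold still
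accounts for all of this. We group the jobs into blocks. Throughout a block, the
fraction of idle machines is at most the probability that the threshold has not
yet expired. The threshold depends only on the $m$ longest jobs of the block.
Those same jobs force the optimum to be large, and comparing the two effects
gives the theorem. This way of accounting resembles that of \cite{CD}, but none
of its results is needed.

On one machine, Hoogeveen and Vestjens \cite{HV} proved that no deterministic
algorithm has ratio below $2$, and Anderson and Potts \cite{AP} achieved $2$ with
weights. Liu and Lu \cite{LL} achieved $2$ on $m$ machines when all weights are
equal. With weights and arbitrary $m$, the ratio was brought down from
$4+\epsilon$ by Hall, Schulz, Shmoys and Wein \cite{HSSW} to $3.28$ by Megow and
Schulz \cite{MS} and to $2.62$ by Correa and Wagner \cite{CW}. The closest work to
ours is that of Tao \cite{Tao}. {\em The algorithm we analyze is his}: for
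$\gamma=1$ it is his rule AD-SWPT, which he proved to be
$(2.5-1/(2m))$-competitive. Later waiting rules of this kind gave $2.28$
\cite{THL} and $2.11$ \cite{MT}, the best bound for all $m$ that we know of.

For many machines, Sitters \cite{Sit} staggered the starts by means of a virtual
single machine and obtained the ratio
$(1+1/\sqrt m)^2\,\frac{3e-2}{2e-2}$. This tends to $1.791$, and it is below $2$
only for $m\ge311$. Our bound is smaller than all of these deterministic bounds
for weighted jobs, for every $m\ge2$. For large $m$ it is also smaller than the
randomized bounds of \cite{SS,CW}, which equal or tend to $2$. The lower bound
known for arbitrary $m$ is $1.309$ \cite{Ves}. G\"unther, Maurer, Megow and Wiese
\cite{GMMW} showed that the optimal ratio can in principle be approximated by a
finite computation, but this gives no explicit bound. Two standard tools appear
in our proof: the reduction to weights equal to processing times (see
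\cite{GQSSW,Sch}), and lower bounds through mean busy times (see
\cite{EEI,GQSSW}).

\section{An Algorithm for the Online Weighted Completion Time Problem}
\label{sec:alg}

Give priority to the jobs in non-increasing order of $w_j/p_j$. Break ties by
release date and then by a fixed index. A job is {\em pending} if it has been
released and has not been started. Let $R(t)$ be the total remaining processing
time of the jobs running at time $t$, divided by $m$.

The algorithm alternates between two states, \start\ and \wait. It is in \start\
when some machine is free and the pending job $k$ of highest priority satisfies
\begin{equation}\label{eq:test}
R(t)+\frac{p_k}{m}\le\gamma t .
\end{equation}
It then starts $k$ and repeats the test at the same instant. Otherwise it is in
\wait. In particular, it never skips $k$ in favor of a job of lower priority.

\subsection*{Pseudocode for the Algorithm}
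\begin{tabbing}
1. \= at each time $t$, register all completions and releases;\\
2. \> while \= (some machine is free and some job is pending)\\
3. \> \> let $k$ be the pending job of highest priority;\\
4. \> \> if $R(t)+p_k/m\le\gamma t$, start $k$ on a free machine and update $R(t)$;\\
5. \> \> else leave the loop;\\
6. \> wait for a release, a completion, or the moment when test (\ref{eq:test})\\
   \> becomes true with a machine free.
\end{tabbing}

Between these events $R(t)-\gamma t$ decreases linearly, so the next event is
well defined and easy to compute. Since $R$ is bounded, every job is eventually
started. From now on, a quantity at time $t$ refers to the state after all the
actions taken at time $t$.

The value of $R$ increases only when a job starts, and then (\ref{eq:test})
holds. Therefore
\begin{equation}\label{eq:invariant}
R(t)\le\gamma t\qquad\text{for all }t\ge0 .
\end{equation}

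\section{Competitive Analysis}\label{sec:analysis}

In this section we prove the upper bound of Theorem~\ref{thm:main}. Fix
$\gamma\in[\gamma_m,1]$ and any feasible schedule, possibly preemptive and
migratory, with completion times $C_j^*$. In it, no job runs on two machines at
once.

List the jobs as $1,\dots,n$ by decreasing priority. Put
$\delta_k=w_k/p_k-w_{k+1}/p_{k+1}\ge0$ for $k<n$, and $\delta_n=w_n/p_n$. Then
\[
\sum_j w_jC_j=\sum_{k=1}^n\delta_k\sum_{j\le k}p_jC_j ,
\]
and the same identity holds for $C^*$. So it is enough to compare
$\sum_{j\in H}p_jC_j$ with $\sum_{j\in H}p_jC^*_j$ for each set
$H=\{1,\dots,k\}$. Fix such a set.

\begin{definition}{\bf Block.}
Let $[u,u+\ell]$ be a connected component of $\bigcup_{j\in H}[r_j,S_j]$, where
$\ell=0$ is allowed. Its {\em block} is the set $Q$ of jobs $j\in H$ with
$[r_j,S_j]\subseteq[u,u+\ell]$.
\end{definition}

The blocks partition $H$. It therefore suffices to prove, for each block $Q$,
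\begin{equation}\label{eq:goal}
\sum_{j\in Q}p_jC_j\le(1+\gamma)\sum_{j\in Q}p_jC_j^* .
\end{equation}
Fix a block. Its jobs are released at time $u$ or later. At every time in
$[u,u+\ell)$ some job of $Q$ is pending, so the pending job of highest priority
belongs to $Q$, and only jobs of $Q$ are started. Call a job {\em old} if it was
started before time $u$. By (\ref{eq:invariant}), the total remaining time of the
old jobs at time $u$, divided by $m$, is at most $\gamma u$.

We now fix the notation for the block. Let $a_1\ge a_2\ge\cdots$ be the numbers
$p_j/m$ for $j\in Q$, followed by zeros. Put
\[
P=\sum_i a_i,\qquad Z=\frac1m\sum_{j\in Q}p_j^2,\qquad s_i=a_1+\dots+a_i,\qquad
s_0=0 .
\]
For $0\le t\le\ell$, the following quantities refer to time $u+t$:
\begin{itemize}
\item $b(t)$ is the fraction of the machines that run jobs of $Q$;
\item $f(t)$ is the fraction of the machines that are free;
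\item $V(t)$ is the total remaining time of the running jobs of $Q$, divided
by $m$.
\end{itemize}
Let $E=\{t\in[0,\ell):f(t)>0\}$ be the set of times at which some machine waits.

\begin{definition}{\bf Threshold.}
The {\em threshold} of the block is the random variable $T=s_I$, where $I$ is
uniform on $\{1,\dots,m\}$.
\end{definition}

If $D$ is the longest processing time in the block, then $T\le ID/m$. So $T$ is
dominated by the uniform distribution on $\{D/m,\dots,D\}$. Its exact tail is
\begin{equation}\label{eq:tail}
\Pr[T>y]=\pi_i:=\frac{m-i+1}{m}\qquad\text{for }s_{i-1}\le y<s_i,\quad 1\le i\le m,
\end{equation}
and $\Pr[T>y]=0$ for $y\ge s_m$. The next lemma says that this one variable
bounds all the waiting phases of the block.

\begin{lemma}\label{lem:threshold}
For every $t\in E$,
\[
f(t)\le\Pr[T>\gamma t]\qquad\text{and}\qquad V(t)\ge(\gamma t-a_1)^+ .
\]
\end{lemma}

\begin{proof}
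At time $u+t$ a machine is free, so the pending job $k\in Q$ of highest priority
fails test (\ref{eq:test}). The old jobs contribute at most $\gamma u$ to
$R(u+t)$, and the remaining contribution is $V(t)$. Hence
\[
V(t)+p_k/m>\gamma t .
\]
Since $p_k/m\le a_1$ and $V(t)\ge0$, the second claim follows.

Suppose that fewer than $i$ jobs of $Q$ are running. Together with $k$ they are at
most $i$ distinct jobs of $Q$, so $V(t)+p_k/m\le s_i$, and thus $s_i>\gamma t$.
Therefore at least $i$ jobs of $Q$ are running whenever $s_i\le\gamma t$. This
gives $b(t)\ge\Pr[T\le\gamma t]$, and $f(t)\le1-b(t)$ completes the proof.
\end{proof}

Waiting costs time, but it happens only while $V$ is large, and a large $V$ means
that much work has already been started. The following quantity measures the
balance between the two:
\[
X=P\int_E f(t)\,dt-G,\qquad\text{where}\qquad
G=\int_0^\ell V(t)\,dt+\frac{V(\ell)^2}{2}.
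\]

\begin{lemma}\label{lem:alg}
$\displaystyle\frac1m\sum_{j\in Q}p_jC_j\le(1+\gamma)uP+\frac{P^2}2+Z+X$.
\end{lemma}

\begin{proof}
Let $\beta(t)=\int_0^t b$. The total length of the jobs of $Q$ not started by time
$u+t$, divided by $m$, is $P-\beta(t)-V(t)$. Hence
\[
\frac1m\sum_{j\in Q}p_j(S_j-u)=\int_0^\ell\big(P-\beta(t)\big)\,dt-\int_0^\ell V(t)\,dt .
\]
For $t<\ell$ write $1=b(t)+o(t)+f(t)$, where $o(t)$ is the fraction of the machines
running old jobs. All jobs of $Q$ have started by time $u+\ell$, so
$P-\beta(\ell)=V(\ell)$. Consequently
\[
\int_0^\ell(P-\beta)\,b\,dt=\frac{P^2-V(\ell)^2}{2},\quad
\int_0^\ell(P-\beta)\,o\,dt\le P\gamma u,\quad
\int_0^\ell(P-\beta)\,f\,dt\le P\int_Ef\,dt .
\]
Adding these gives $\frac1m\sum_{j\in Q}p_j(S_j-u)\le P^2/2+\gamma uP+X$. Finally,
$C_j=u+(S_j-u)+p_j$.
\end{proof}

For the comparison schedule, let $L_i$ be the total time during which at least
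$i$ machines work on jobs of $Q$. Then $L_1\ge\dots\ge L_m\ge0$, and the average
of these numbers is $P$. Let
\[
\sigma^2=\frac1m\sum_{i=1}^m(L_i-P)^2,\qquad \sigma\ge0 .
\]
The next lemma is proved in Appendix~\ref{app:opt}.

\begin{lemma}\label{lem:opt}
The following statements hold.
\begin{enumerate}
\item $\frac1m\sum_{j\in Q}p_jC_j^*\ge uP+\frac12(P^2+\sigma^2+Z)$.
\item $\sum_{i=1}^m\psi_ia_i\le\frac1m\sum_{i=1}^m\psi_iL_i$ whenever
$\psi_1\ge\dots\ge\psi_m\ge0$. In particular, $ma_1\le L_1$.
\item $Z\le P^2+\sigma^2$.
\end{enumerate}
\end{lemma}

Since $\gamma\le1$, part 3 gives
\[
\frac{1+\gamma}{2}(P^2+\sigma^2+Z)-Z
=\frac{1+\gamma}{2}(P^2+\sigma^2)-\frac{1-\gamma}{2}Z\ge\gamma(P^2+\sigma^2).
\]
By Lemma~\ref{lem:alg} and part 1, inequality (\ref{eq:goal}) therefore follows
from
\begin{equation}\label{eq:target}
X\le\Big(\gamma-\frac12\Big)P^2+\gamma\sigma^2 .
\end{equation}
To prove this we need lower bounds on $G$.

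\begin{lemma}\label{lem:gain}
We have
\[
G\ge(1+\gamma)\int_E(\gamma t-a_1)^+\,dt
\qquad\text{and}\qquad
G\ge\frac12\sum_ia_i^2+\int_EV(t)f(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $\Gamma(t)=\int_0^tV+V(t)^2/2$, so that $G=\Gamma(\ell)$. Before the first job of
$Q$ starts, $\Gamma$ is $0$. Between events $V'=-b$, so $\Gamma'=V(1-b)\ge Vf\ge0$.
When job $j\in Q$ starts, $V$ increases by $p_j/m$, and $\Gamma$ increases by at least
$(p_j/m)^2/2$. Completions cause no jumps. This proves the second bound, and it
shows that $\Gamma$ is non-decreasing.

For $t\in E$, Lemma~\ref{lem:threshold} gives
\[
\frac{V(t)^2}{2}\ge\frac{((\gamma t-a_1)^+)^2}{2}
=\gamma\int_0^t(\gamma x-a_1)^+\,dx .
\]
It also gives $V(x)\ge(\gamma x-a_1)^+$ for $x\in E$. Thus
\[
G\ge\Gamma(t)\ge(1+\gamma)\int_{E\cap[0,t]}(\gamma x-a_1)^+\,dx .
\]
Letting $t$ tend to $\sup E$ proves the first bound. If $E$ is empty, that bound is
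trivial.
\end{proof}

Each bound on $G$ leads to a sufficient condition for (\ref{eq:target}) that
involves only $m$ and $\gamma$. For the first one, put
\[
\psi_1=1,\qquad\psi_i=\Big(\pi_i-\frac23\Big)^+=\Big(\frac13-\frac{i-1}{m}\Big)^+
\quad(2\le i\le m),
\]
and let $\mu_1=\frac1m\sum_i\psi_i$, $\mu_2=\frac1m\sum_i\psi_i^2$ and
$v=\mu_2-\mu_1^2$.

\begin{lemma}\label{lem:many}
Inequality (\ref{eq:target}) holds if
\begin{equation}\label{eq:many}
\mu_1+\frac{v}{4\gamma^2}+\frac{2}{9(1+\gamma)}\le\gamma\Big(\gamma-\frac12\Big).
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:threshold} and the first bound of Lemma~\ref{lem:gain}, and
substitute $y=\gamma t$. This gives
\[
\gamma X\le\int_0^\infty\Big(P\Pr[T>y]-(1+\gamma)(y-a_1)^+\Big)^+dy .
\]
The range $y<a_1$ contributes $Pa_1$. For $y\ge a_1$ the integrand is at most
\[
P\Big(\Pr[T>y]-\frac23\Big)^++\Big(\frac{2P}3-(1+\gamma)(y-a_1)\Big)^+ .
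\]
Integrating with the help of (\ref{eq:tail}), we obtain
\[
\gamma X\le P\sum_{i=1}^m\psi_ia_i+\frac{2P^2}{9(1+\gamma)} .
\]
By Lemma~\ref{lem:opt}(2) and the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^m\psi_ia_i\le\frac1m\sum_{i=1}^m\psi_iL_i
=\mu_1P+\frac1m\sum_{i=1}^m(\psi_i-\mu_1)(L_i-P)\le\mu_1P+\sigma\sqrt v .
\]
Also $P\sigma\sqrt v\le vP^2/(4\gamma^2)+\gamma^2\sigma^2$. Hence $\gamma X$ is at most
$\gamma^2\sigma^2$ plus $P^2$ times the left side of (\ref{eq:many}). Dividing by
$\gamma$ gives (\ref{eq:target}).
\end{proof}

For the second condition, put
\[
\kappa_m=\sum_{i=2}^m\frac{\pi_i^2}{2(1+\pi_i)},\qquad
\lambda_m=\frac{(m-1)^2}{2m^2+m-1}.
\]

\begin{lemma}\label{lem:few}
Inequality (\ref{eq:target}) holds if
\begin{equation}\label{eq:few}
\kappa_m+\frac1\gamma-\gamma\le\gamma\lambda_m .
\end{equation}
\end{lemma}

\begin{proof}
The second bound of Lemma~\ref{lem:gain} gives
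$X\le\int_E(P-V)f\,dt-\frac12\sum_ia_i^2$. Note that $V\le P$ and $s_m\le P$. So
Lemma~\ref{lem:threshold} yields
\[
X\le\frac Y\gamma-\frac12\sum_ia_i^2,\qquad\text{where}\qquad
Y=\int_0^{s_m}\big(P-(y-a_1)^+\big)\Pr[T>y]\,dy .
\]
Clearly $Y\le P^2$, so $Y/\gamma\le Y+(1/\gamma-1)P^2$. For $i\ge2$ and
$s_{i-1}\le y<s_i$ we have $y-a_1\ge y-s_{i-1}$. Hence, by (\ref{eq:tail}),
\[
Y\le Pa_1+\sum_{i=2}^m\pi_i\Big(Pa_i-\frac{a_i^2}{2}\Big).
\]
Now $Pa_1-a_1^2/2=P^2/2-(P-a_1)^2/2$. For $i\ge2$, maximizing over $a_i$ shows that
\[
\pi_iPa_i-\frac{1+\pi_i}{2}\,a_i^2\le\frac{\pi_i^2}{2(1+\pi_i)}P^2 .
\]
Combining these estimates,
\[
X\le\frac{P^2}{2}-\frac{(P-a_1)^2}{2}+\Big(\kappa_m+\frac1\gamma-1\Big)P^2 .
\]
So (\ref{eq:target}) holds as soon as
$(\kappa_m+1/\gamma-\gamma)P^2\le(P-a_1)^2/2+\gamma\sigma^2$. In view of
(\ref{eq:few}) and $\gamma\le1$, it remains to prove
\begin{equation}\label{eq:cs}
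\lambda_mP^2\le\frac{(P-a_1)^2}{2}+\sigma^2 .
\end{equation}
For $m=1$ this is trivial, since $\lambda_1=0$. Let $m\ge2$. The numbers $L_i-P$ sum
to zero, so
\[
m\sigma^2\ge(L_1-P)^2\Big(1+\frac1{m-1}\Big),
\]
that is, $L_1-P\le\sigma\sqrt{m-1}$. As $ma_1\le L_1$, we get
\[
(m-1)P=m(P-a_1)+(ma_1-P)\le m(P-a_1)+\sigma\sqrt{m-1}.
\]
By Cauchy--Schwarz, the square of the right side is at most
$(2m^2+m-1)\big((P-a_1)^2/2+\sigma^2\big)$. This proves (\ref{eq:cs}).
\end{proof}

Which of the two conditions we use depends on $m$, as shown in
Table~\ref{tab:cases}.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Machines & $\gamma_m$ & Ratio $1+\gamma_m$ & Condition\\ \hline\hline
Case 1a & $m=1$ & $1$ & $2$ & (\ref{eq:few})\\ \hline
Case 1b & $m=2,3$ & $0.99$ & $1.99$ & (\ref{eq:few})\\ \hline\hline
Case 2a & $m=4,5$ & $0.99$ & $1.99$ & (\ref{eq:many})\\ \hline
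Case 2b & $m\ge6$ & $\frac34+\frac5{4m}$ & $\frac74+\frac5{4m}$ & (\ref{eq:many})\\ \hline
\end{tabular}
\end{center}
\caption{The four cases and the condition verified in each.}
\label{tab:cases}
\end{table}

\subsection{Checking the Four Cases}

In both conditions, the left side decreases with $\gamma$ and the right side does
not, for $\gamma\ge1/2$. So it is enough to check them at $\gamma=\gamma_m$. Write
$\epsilon=1/m$. We show in Appendix~\ref{app:moments} that for $m\ge2$,
\begin{equation}\label{eq:moments}
\mu_1\le\frac1{18}+\frac{5\epsilon}{6}+\frac{\epsilon^2}{8},\qquad
\mu_2\le\frac1{81}+\frac{17\epsilon}{18}+\frac{\epsilon^2}{12}.
\end{equation}

\medskip\noindent\textbf{Case 1a:} $[m=1]$
Here $\gamma=1$, and both sides of (\ref{eq:few}) are $0$.

\medskip\noindent\textbf{Case 1b:} $[m=2,3]$
At $\gamma=0.99$ we have $1/\gamma-\gamma<0.0202$. For $m=2$ we have $\kappa_2=1/12$
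and $\lambda_2=1/9$, and
\[
\tfrac1{12}+0.0202<0.104<0.11=\gamma\lambda_2 .
\]
For $m=3$ we have $\kappa_3=\frac2{15}+\frac1{24}=0.175$ and $\lambda_3=1/5$, and
\[
0.175+0.0202<0.198=\gamma\lambda_3 .
\]

\medskip\noindent\textbf{Case 2a:} $[m=4,5]$
Since $\epsilon\le1/4$, (\ref{eq:moments}) gives $\mu_1\le0.272$ and
$v\le\mu_2\le0.254$. At $\gamma=0.99$ the left side of (\ref{eq:many}) is at most
$0.272+0.065+0.112=0.449$. The right side is $0.4851$.

\medskip\noindent\textbf{Case 2b:} $[m\ge6]$
Now $\gamma=3/4+5\epsilon/4$. The variance $v$ is at most the mean square deviation
from $1/18$, so
\[
v\le\mu_2-\frac{\mu_1}{9}+\frac1{324}.
\]
As $\gamma\ge3/4$, we have $1/(4\gamma^2)\le4/9$ and $2/(9(1+\gamma))\le8/63$. By
(\ref{eq:moments}), the left side of (\ref{eq:many}) is at most
\[
\frac{77}{81}\mu_1+\frac49\mu_2+\frac1{729}+\frac8{63}
\le0.1867+1.212\,\epsilon+0.156\,\epsilon^2 .
\]
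The right side equals $0.1875+1.25\,\epsilon+1.5625\,\epsilon^2$, which is larger.

\medskip
In every case (\ref{eq:target}) holds, and hence so does (\ref{eq:goal}). Summing
over the blocks of each set $H$, and then over these sets with the weights
$\delta_k$, gives $\sum_jw_jC_j\le(1+\gamma)\sum_jw_jC_j^*$.

\section{Tightness of the Analysis}

We finish the proof of Theorem~\ref{thm:main} by showing that the ratio of the
algorithm is at least $1+\gamma$. At time $1$, release $m$ jobs of length $\gamma$ and
weight $1$. They all pass test (\ref{eq:test}) at once, so every machine is busy
until time $1+\gamma$. At time $1+\eta$, where $0<\eta<\gamma$, release a job of length
$\eta$ and weight $w$. The algorithm pays more than $w(1+\gamma)$. A schedule that runs
this job first and the others afterwards pays at most
\[
w(1+2\eta)+m(1+2\eta+\gamma).
\]
Letting $w\to\infty$ and then $\eta\to0$ gives the claim.

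Corollary~\ref{cor:main} follows by taking $\gamma=\gamma_m$ and using the theorem of
Hoogeveen and Vestjens \cite{HV}: on a single machine, no deterministic online
algorithm for this problem has competitive ratio below $2$, even with unit
weights.

\section{Conclusion and Open Problems}

The best deterministic ratio valid for all numbers of machines is $2$, and the
single machine is the only case that needs it. We have not determined the optimal
ratio for any fixed $m\ge2$. Its limiting behavior also remains open, between the
lower bound $1.309$ of \cite{Ves} and our upper bound $7/4$.

We do not claim that $\gamma_m$ is the smallest parameter for which the ratio is
$1+\gamma$. The proof of Lemma~\ref{lem:threshold} charges each running job its full
length and ignores the part already processed. Lemma~\ref{lem:alg} treats all jobs
of a block as if they had been released at its beginning. A sharper treatment of
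either point may allow a smaller $\gamma$.

It would also be interesting to know whether ratio $2$ is possible on machines of
different speeds. The reduction to weights equal to processing times still
applies there. However, the machines can no longer be treated as equally likely
values of one threshold, and the choice of machine matters.

\bigskip
\part*{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

Use absolute time. Let $x_j(t)\in\{0,1\}$ indicate whether the comparison schedule
runs job $j$ at time $t$, and let $N(t)=\sum_{j\in Q}x_j(t)\le m$. Then $L_i$ is the
measure of the set $\{t:N(t)\ge i\}$, which lies in $[u,\infty)$. In particular,
$\sum_iL_i=\int N=mP$, and $\frac1m\sum_iL_i^2=P^2+\sigma^2$.

Job $j$ receives $p_j$ units of processing before time $C_j^*$, so
\[
\int t\,x_j(t)\,dt\le\int_{C_j^*-p_j}^{C_j^*}t\,dt=p_jC_j^*-\frac{p_j^2}{2}.
\]
On the other hand,
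\[
\sum_{j\in Q}\int t\,x_j(t)\,dt=\sum_{i=1}^m\int_{\{N\ge i\}}t\,dt
\ge\sum_{i=1}^m\Big(uL_i+\frac{L_i^2}{2}\Big).
\]
Combining the two inequalities and dividing by $m$ proves part 1.

Put $L_i=0$ for $i>m$, and let $q_i=ma_i$ be the sorted processing times of $Q$. At
time $t$, at most $\min\{i,N(t)\}$ of the $i$ longest jobs are running. Hence, for
every $i$,
\[
q_1+\dots+q_i\le\int\min\{i,N(t)\}\,dt=L_1+\dots+L_i .
\]
Summation by parts gives $\sum_i\psi_iq_i\le\sum_i\psi_iL_i$ for every non-increasing,
non-negative sequence $\psi$ with finitely many nonzero terms. This proves part 2.
Applying it first with $\psi=q$ and then with $\psi=L$ gives
\[
\sum_iq_i^2\le\sum_iq_iL_i\le\sum_iL_i^2 ,
\]
which is part 3. \qed

\section{Proof of the Estimates (\ref{eq:moments})}\label{app:moments}

For $d\in\{1,2\}$, the function $h(x)=((1/3-x)^+)^d$ is convex. So its value at the
midpoint of an interval is at most its average over that interval. Apply this to
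the intervals of length $\epsilon$ centered at $\epsilon,2\epsilon,\dots$, and use
$\epsilon/2\le1/3$. We get
\[
\mu_d=\epsilon+\epsilon\sum_{i=1}^{m-1}h(i\epsilon)
\le\epsilon+\int_{\epsilon/2}^{\infty}h(x)\,dx
=\epsilon+\frac{(1/3-\epsilon/2)^{d+1}}{d+1}.
\]
For $d=1$ the right side is $\frac1{18}+\frac{5\epsilon}6+\frac{\epsilon^2}8$. For $d=2$ it
is $\frac1{81}+\frac{17\epsilon}{18}+\frac{\epsilon^2}{12}-\frac{\epsilon^3}{24}$. \qed

\begin{thebibliography}{99}

\bibitem{AP} E. J. Anderson, C. N. Potts: {\it Online scheduling of a single
machine to minimize total weighted completion time.} Mathematics of Operations
Research 29, 2004.

\bibitem{CD} S. Chakraborty, N. R. Devanur: {\it An online multi-unit auction
with improved competitive ratio.} arXiv preprint, January 2009.

\bibitem{CW} J. R. Correa, M. R. Wagner: {\it LP-based online scheduling: from
single to parallel machines.} Mathematical Programming 119, 2009.

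\bibitem{EEI} W. L. Eastman, S. Even, I. M. Isaacs: {\it Bounds for the optimal
scheduling of $n$ jobs on $m$ processors.} Management Science 11, 1964.

\bibitem{GQSSW} M. X. Goemans, M. Queyranne, A. S. Schulz, M. Skutella, Y. Wang:
{\it Single machine scheduling with release dates.} SIAM Journal on Discrete
Mathematics 15, 2002.

\bibitem{GMMW} E. G\"unther, O. Maurer, N. Megow, A. Wiese: {\it A new approach to
online scheduling: approximating the optimal competitive ratio.} SODA 2013;
arXiv:1204.0897.

\bibitem{HSSW} L. A. Hall, A. S. Schulz, D. B. Shmoys, J. Wein: {\it Scheduling to
minimize average completion time: off-line and on-line approximation algorithms.}
Mathematics of Operations Research 22, 1997.

\bibitem{HV} J. A. Hoogeveen, A. P. A. Vestjens: {\it Optimal on-line algorithms
for single-machine scheduling.} IPCO 1996.

\bibitem{LL} P. Liu, X. Lu: {\it On-line scheduling of parallel machines to
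minimize total completion times.} Computers \& Operations Research 36, 2009.

\bibitem{MT} R. Ma, J. Tao: {\it An improved 2.11-competitive algorithm for online
scheduling on parallel machines to minimize total weighted completion time.}
Journal of Industrial and Management Optimization 14, 2018.

\bibitem{MS} N. Megow, A. S. Schulz: {\it On-line scheduling to minimize average
completion time revisited.} Operations Research Letters 32, 2004.

\bibitem{SS} A. S. Schulz, M. Skutella: {\it Scheduling unrelated machines by
randomized rounding.} SIAM Journal on Discrete Mathematics 15, 2002.

\bibitem{Sch} U. Schwiegelshohn: {\it An alternative proof of the Kawaguchi--Kyan
bound for the Largest-Ratio-First rule.} Operations Research Letters 39, 2011.

\bibitem{Sit} R. Sitters: {\it Efficient algorithms for average completion time
scheduling.} IPCO 2010.

\bibitem{Tao} J. Tao: {\it A better online algorithm for the parallel machine
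scheduling to minimize the total weighted completion time.} Computers \&
Operations Research 43, 2014.

\bibitem{THL} J. Tao, R. Huang, T. Liu: {\it A 2.28-competitive algorithm for
online scheduling on identical machines.} Journal of Industrial and Management
Optimization 11, 2015.

\bibitem{Ves} A. P. A. Vestjens: {\it On-line Machine Scheduling.} PhD thesis,
Eindhoven University of Technology, 1997.

\end{thebibliography}
\end{document}
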